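\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\DD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Uniqueness and non-uniqueness]{Uniqueness and non-uniqueness of
sign-changing solutions to Trudinger's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $p\ne2$, $n>p+1$ and $\beta<1$ we construct a Lipschitz domain in
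$\R^n$ and Cauchy--Dirichlet data of class $C^{\beta,\beta/p}$ for which
Trudinger's equation has two weak solutions. The exponent is optimal:
uniqueness holds for data that are Lipschitz continuous in space and
H\"older continuous in time with any exponent above $1/p$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy--Dirichlet problem for Trudinger's equation
\cite{T}
\begin{equation}\label{eq:T}
 \partial_t(|u|^{p-2}u)=\div(|\nabla u|^{p-2}\nabla u),\qquad 1<p<\infty,
\end{equation}
in $\Omega_T=\Omega\times(0,T)$, where $\Omega\subset\R^n$ is a bounded
Lipschitz domain. Solutions can be multiplied by constants, but for $p\neq2$
constants cannot be added to them. Whether continuous boundary values $\psi$
of finite energy determine the solution has long been an open problem.

F. Otto \cite{O} proved uniqueness for lateral values independent of time, by
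Kru\v{z}kov's doubling of variables \cite{K}. Homogeneity was used to compare
positive solutions in \cite{LL}. R. Anttila, P. Lindqvist and M. Parviainen
\cite{ALP} obtained uniqueness for $p\ge2$ and
$\psi\in C^2(\overline{\Omega_T})$. The strongest result we know of is due to
Anttila and Parviainen \cite{AP}. It requires only that the lateral values be
$\alpha$-H\"older continuous in time, with
\begin{equation}\label{eq:AP}
 \alpha>\frac1p\quad(1<p<2),\qquad \alpha>\frac{2p-2}{3p-2}\quad(p\ge2).
\end{equation}

We show that uniqueness fails in general, and we locate the threshold among
the data satisfying
\begin{equation}\label{eq:holder}
 |\psi(x,t)-\psi(y,s)|\le H\bigl(|x-y|^{\min\{\beta,1\}}+|t-s|^{\beta/p}\bigr).
\end{equation}
The main result, Theorem~\ref{thm:non}, gives \emph{two different weak
solutions with the same data} for every $p\ne2$, $n>p+1$ and $\beta<1$. In
particular the exponent $1/p$ in \eqref{eq:AP} cannot be lowered.
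Theorem~\ref{thm:uni} gives \emph{uniqueness for every $\beta>1$} when $p>2$;
for $p\le2$ this is contained in \cite{AP}. Hence $\beta=1$ is critical for
all $p\neq2$. Without spatial regularity, Theorem~\ref{thm:uni} improves the
second condition in \eqref{eq:AP} to $\alpha\ge(2p-2)/p^2$ for all $p>2$. This
exponent is less than twice the lower bound $1/p$.

The counterexample rests on a pumping effect. If two functions are driven by
the same rapidly oscillating source, then for $p\ne2$ the difference of their
fluxes has a mean value, which we can prescribe. A self-similar tree of such
pumps draws a difference between two solutions out of a Cantor set on the
boundary. The sources are then replaced by Dirichlet data on thin cones, using
correctors of the kind introduced by Cioranescu and Murat \cite{CM}. The
uniqueness proof starts from the test functions of variable width in
\cite{AP}. The additional idea is to test the two equations with different
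functions, so that the temporal error is confined to the set where the
solution is small.

We do not settle the case $\beta=1$, nor uniqueness for continuous data when
$n\le p+1$ or when $\Omega$ is smooth. For $p>2$ and no spatial regularity,
the range $1/p\le\alpha<(2p-2)/p^2$ also remains open.

\section{Preliminaries}

We write $p'=p/(p-1)$, $b(z)=|z|^{p-2}z$, $A(\xi)=|\xi|^{p-2}\xi$ and
$d(x)=\dist(x,\partial\Omega)$. Since $\Omega$ is Lipschitz,
$|\{d<r\}|\le Cr$, and Hardy's inequality
$\int|f/d|^p\le C\int|\nabla f|^p$ holds in $W^{1,p}_0(\Omega)$. Put
$\DD(\xi,\xi')=\langle A(\xi)-A(\xi'),\xi-\xi'\rangle$. Both
$\DD(\xi,\xi')$ and $|A(\xi)-A(\xi')||\xi-\xi'|$ are comparable to
$(|\xi|+|\xi-\xi'|)^{p-2}|\xi-\xi'|^2$. Consequently, for $a\geq0$ and
$\theta>0$,
\begin{gather}
 a|A(\xi)-A(\xi')|\le\theta\DD(\xi,\xi')+C_\theta(|\xi|+a)^{p-2}a^2,
 \label{eq:young}\\
 |\xi-\xi'|^p\le C\DD(\xi,\xi')+|\xi|^p,\qquad
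 |\xi-\xi'|\le C\DD(\xi,\xi')+1+|\xi|.\label{eq:coerc}
\end{gather}
Our notion of solution is that of \cite{ALP,AP}.

\begin{definition}\label{def}
Let $\psi\in C(\overline{\Omega_T})\cap L^p(0,T;W^{1,p}(\Omega))$. A
\emph{weak solution with boundary values $\psi$} is a function
$u\in\psi+L^p(0,T;W_0^{1,p}(\Omega))$ that satisfies \eqref{eq:T} in the sense
of distributions and for which $\int_\Omega|b(u)-b(\psi)|\,dx\to0$ as
$t\to0+$.
\end{definition}

Weak solutions obey the maximum principle $|u|\le\sup|\psi|$. We use three
further known facts.
\begin{enumerate}[(F1)]
\item A weak solution exists if $\psi$ is Lipschitz continuous \cite{AL}.
\item Uniformly bounded weak solutions are locally uniformly H\"older
continuous in $\Omega_T$ \cite[Theorem 1.1]{BDL}.
\item If the lateral values of two weak solutions $u,v$ satisfy
$\psi_u\le\psi_v-\eps$ with $\eps>0$, then $\int_\Omega(b(u)-b(v))^+dx$ is
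non-increasing in $t$. This is \cite[Proposition 3.5]{ALP}, whose proof uses
the gap only on the lateral boundary.
\end{enumerate}
``Testing'' will always refer to the following standard chain rule, cf.\
\cite{AL,O}.

\begin{lemma}\label{lem:chain}
Let $u\in L^p(0,T;W^{1,p}(\Omega))$ be bounded and satisfy
$\partial_tb(u)=\div\mathbf a+f$ with $\mathbf a\in L^{p'}$, $f\in L^\infty$.
For $z$ in a bounded interval containing the range of $u$, let $\Phi(x,t,z)$
be bounded, continuous and monotone in $z$, and Lipschitz in $t$. Let $Q$ be
bounded and Lipschitz in $t$, with $\partial_zQ=\Phi b'$. If
$\varphi=\Phi(x,t,u)$ belongs to $L^p(0,T;W^{1,p}_0(\Omega))$, then in the
sense of distributions
\[
 \frac{d}{dt}\int_\Omega Q(x,t,u)\,dx=\int_\Omega\bigl((\partial_tQ)(x,t,u)
 +f\varphi-\langle\mathbf a,\nabla\varphi\rangle\bigr)dx .
\]
\end{lemma}

\begin{proof}
We may assume that $\Phi$ is non-decreasing in $z$. For $h$ of either sign,
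\[
 Q(t,u(t+h))-Q(t,u(t))\ge\varphi(t)\bigl(b(u(t+h))-b(u(t))\bigr).
\]
Multiply by $\gamma(t)/|h|$, where $0\le\gamma\in C_0^\infty(0,T)$, and
integrate. On the right, use the equation with the Steklov average of
$\gamma\varphi$. The limits $h\to0+$ and $h\to0-$ give two opposite
inequalities.
\end{proof}

\section{Proof of the uniqueness}

\begin{theorem}[\textsf{Uniqueness}]\label{thm:uni}
Let $p>2$. There is at most one weak solution with boundary values $\psi$ in
each of the following cases.
\begin{enumerate}[(i)]
\item $|\psi(x,t)-\psi(x,s)|\le H|t-s|^\alpha$ for $x\in\partial\Omega$, with
$\alpha=(2p-2)/p^2$.
\item $|\psi(x,t)-\psi(y,s)|\le H(|x-y|+|t-s|^\alpha)$ in
$\overline{\Omega_T}$, with some $\alpha>1/p$.
\end{enumerate}
\end{theorem}

Let $\phi_\lambda$ be a standard mollifier supported in $(-\lambda,\lambda)$,
fix $0\le\gamma\in C_0^\infty(0,T)$, and put
$\mathsf H(\tau)=\min\{(\tau-1)^+,1\}$. In doubled integrals $u=u(x,t)$ and
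$v=v(x,s)$.

\begin{lemma}[\textsf{Doubling}]\label{lem:double}
Let $u,v$ be weak solutions and let $\lambda$ be small. Let $G(x,v)\ge v$ be
Lipschitz with $\partial_vG\ge\frac12$, and assume that $(u-G(x,v))^+$ has
zero trace for almost all $(t,s)$ with $|t-s|<\lambda$. Let
$\varphi_1,\varphi_2$ be locally Lipschitz functions of $(x,u,v)$ that vanish
for $u\le G(x,v)$. Put
\begin{gather*}
 q_1=\int_v^u\varphi_1(x,z,v)\,db(z),\qquad
 q_2=\int_v^u\varphi_2(x,u,z)\,db(z),\\
 I=\langle A(\nabla u),\nabla\varphi_1\rangle
 -\langle A(\nabla v),\nabla\varphi_2\rangle .
\end{gather*}
If $I\ge-e_1(x,s)$ and $|q_1-q_2|\le e_2(x)$, where $e_1\geq0$, then
\[
 \iiint q_1\gamma'(t)\phi_\lambda(t-s)\,dx\,dt\,ds\ge
 -C_\gamma\Bigl(\iint e_1\,dx\,ds+\frac1\lambda\int e_2\,dx\Bigr).
\]
\end{lemma}

\begin{proof}
Adding a large multiple of $(u-G)^+$ makes $\varphi_1$ monotone in $u$ and
$\varphi_2$ monotone in $v$. By linearity, Lemma~\ref{lem:chain} therefore
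applies to $u$ and $\varphi_1$ for fixed $s$, and to $v$ and $\varphi_2$ for
fixed $t$. Integrating both identities against $\gamma(t)\phi_\lambda(t-s)$
and subtracting, we obtain
\[
 \iiint\bigl(q_1\gamma'\phi_\lambda+(q_1-q_2)\gamma\phi_\lambda'\bigr)
 =\iiint I\gamma\phi_\lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uni}(i)]
Let $u,v$ be two solutions and $w=u-v$. For $\theta,\iota\in(0,1)$ set
\[
 \eps=H\lambda^\alpha,\quad\rho=\theta\sqrt\eps,\quad\ell=\rho^{p'},\quad
 g(x)=\eps\bigl((1-d/\ell)^++\iota\bigr)^2 .
\]
We take $\lambda$ so small that $2g\le\rho/2$. With
$\zeta(v)=\mathsf H(|v|/\rho)$ define
\begin{gather*}
 \omega(v,y)=1+\zeta(v)\Bigl(\frac{b'(v+y)}{b'(v)}-1\Bigr),\\
 \varphi_1=\mathsf H(w/g),\qquad
 \varphi_2=\int_0^{w/g}\mathsf H'(\tau)\,\omega(v,g\tau)\,d\tau .
\end{gather*}
Since $g\ge\eps$ on $\partial\Omega$, Lemma~\ref{lem:double} applies with
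$G=v+g$.

Differentiating $q_1$ in $v$ and integrating back, we find for $u>v$ that
\[
 q_1-q_2=\int_v^u(1-\zeta(z))\int_0^{(u-z)/g}\mathsf H'(\tau)
 \bigl(b'(z+g\tau)-b'(z)\bigr)\,d\tau\,dz .
\]
The variation of $b'$ on $[-3\rho,3\rho]$ is $C\rho^{p-2}$, so we may take
$e_2=C\rho^{p-2}g$.

For $0\le y\le\rho/2$ we have $|\omega-1|\le Cy/\rho$,
$|\partial_v\omega|\le Cy/\rho^2$ and $|\partial_y\omega|\le C/\rho$. With
$\mathcal E=\{g<w<2g\}$ it follows that
\begin{align*}
 I\ge{}&\frac{\one_{\mathcal E}}g\bigl(\DD(\nabla v,\nabla u)
 -2|A(\nabla u)-A(\nabla v)||\nabla g|\bigr)\\
 &-C|\nabla v|^{p-1}\Bigl(\frac{\one_{\mathcal E}|\nabla w|+|\nabla g|}\rho
 +\frac{g|\nabla v|}{\rho^2}\Bigr).
\end{align*}
By \eqref{eq:young}, Young's inequality and
$\DD\ge c|\nabla v|^{p-2}|\nabla w|^2$, we may take
\[
 e_1=C\rho^{-2}g|\nabla v|^p+C(|\nabla v|+|\nabla g|)^{p-2}|\nabla g|^2/g .
\]
Let $E_\ell=\iint_{\{d<\ell\}}|\nabla v|^p$. As $\iota\to0$, H\"older's
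inequality bounds the two errors in Lemma~\ref{lem:double} by a constant times
\[
 \theta^{-2}\bigl(E_\ell+E_\ell^{(p-2)/p}\bigr)+(\eps/\ell)^{p-1}
 +\theta^{p-2+p'}\eps^{(p+p')/2}/\lambda .
\]
Here $(p+p')/2=1/\alpha$. Also $E_\ell\to0$ and $\eps/\ell\to0$ as
$\lambda\to0$, because $p'<2$. Finally $|q_1-(b(u)-b(v))^+|\le C\eps$. Letting
$\lambda\to0$ and then $\theta\to0$, we get
$\iint(b(u)-b(v))^+\gamma'\ge0$, now at equal times. Together with the initial
condition this yields $u\le v$, and the roles of $u$ and $v$ can be exchanged.
\end{proof}

For (ii) we estimate the energy near the zero level. The truncations used are
in the spirit of \cite{BG}.

\begin{lemma}\label{lem:flux}
Let $p>2$ and $0<k<1/2$. Suppose that $\psi$ satisfies \eqref{eq:holder} with
$\beta=1$ in $\overline\Omega\times\R$, that $|\psi|\le H$, and that
$|\partial_t\psi|\le Hk^{1-p}$. Then a weak solution $v$ with boundary values
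$\psi$ satisfies
\[
 \iint_{\{|v|<k\}}|\nabla v|^p\le Ck\log^2(1/k),\qquad C=C(p,\Omega,T,H).
\]
\end{lemma}

\begin{proof}
Put $L=\log(1/k)$ and $r=k+d$, so that $\iint1/r\le CL$. The function
$r+|\psi|$ is Lipschitz for the metric $|x-y|+|t-s|^{1/p}$. A Whitney
partition of unity for this metric gives a smooth $\varrho\ge r+|\psi|$,
comparable to $r+|\psi|$, with
\[
 |\nabla\varrho|+\varrho|D^2\varrho|+\varrho^{p-1}|\partial_t\varrho|\le C .
\]
Let $w=(v-\varrho)^+$ and test with $\varphi=\log(1+w/k)\le CL$. We have
$|\Delta_p\varrho|\le C/r$ and
\[
 |\partial_tQ|\le C\varrho^{1-p}(L\varrho^{p-2}+w^{p-2})
 \le\theta w^{p-1}r^{-p}+C_\theta L/r .
\]
Since $\DD(\nabla\varrho,\nabla v)\ge c|\nabla w|^p$, we get
\[
 \iint\frac{|\nabla w|^p}{w+k}\le C_\theta L^2+C\theta\iint\frac{w^{p-1}}{r^p}.
\]
Hardy's inequality for $(w+k)^{1/p'}-k^{1/p'}$ allows us to absorb the last
term. The same applies to $-v$. Hence, now with $w=(|v|-\varrho)^+$,
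\begin{equation}\label{eq:high}
 \iint\frac{|\nabla w|^{p-1}}r\le
 \iint\Bigl(\frac{|\nabla w|^p}{w+k}+\frac{(w+k)^{p-1}}{r^p}\Bigr)\le CL^2 .
\end{equation}

Let $\psi^\sharp(x,\cdot)=\psi(x,\cdot)*\phi_{d(x)^p}$. Then
$|\psi^\sharp-\psi|\le Cd$, $|\nabla\psi^\sharp|\le C$ and
$|\partial_t\psi^\sharp|\le Cr^{1-p}$. Put
$\zeta=1-\mathsf H(|\psi^\sharp|/r)$. On $\{\zeta>0\}$ we have
$\varrho\le Cr$. Thus $\iint_{\{\zeta>0\}}|v|^{p-1}r^{-p}\le CL^2$ by
\eqref{eq:high}, and for a large constant $K$ we have $|v|>\varrho$ on
$\{\zeta>0\}\setminus\mathcal E$, where $\mathcal E=\{|v-\psi^\sharp|<Kr\}$.
Let $S$ denote truncation at the levels $\pm1$. Testing with
$\zeta^pS((v-\psi^\sharp)/(Kr))$ gives
\[
 \iint_{\mathcal E}\frac{\zeta^p|\nabla v|^p}r\le CX+CL^2,\qquad
 X=\iint\frac{\zeta^{p-1}|\nabla v|^{p-1}}r .
\]
Estimating $X$ by Young's inequality on $\mathcal E$ and by \eqref{eq:high}
outside $\mathcal E$, we conclude that $X\le CL^2$.

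Finally test with $S(v/k)-S(\psi^\sharp/r)$, which has zero trace. The
gradient and the time derivative of the second term are supported in
$\{\zeta=1\}$ and bounded by $C/r$ and $C/r^p$. Therefore
$k^{-1}\iint_{\{|v|<k\}}|\nabla v|^p\le CX+CL^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uni}(ii)]
Extend $\psi$ to be constant in time outside $[0,T]$. By (F1), choose a
solution $v=v_\lambda$ with boundary values $\psi_\lambda=\psi*\phi_\lambda$.
We show that $v_\lambda$ converges to any given solution $u$. Set
\[
 \eps=2H\lambda^\alpha,\qquad\rho=\lambda^{1/p},\qquad\kappa=\eps/\rho .
\]
Then $\kappa$ is a multiple of a positive power of $\lambda$, and
Lemma~\ref{lem:flux} applies to $v$ for all $k\le2\rho$. Let
$\Theta(v)=v+\kappa|v|$ for $|v|\ge\lambda$, and
$\Theta(v)=v+\kappa(v^2+\lambda^2)/(2\lambda)$ otherwise. Define
\begin{gather*}
 g(x,v)=\eps\bigl((1-d/\rho)^+(1-\mathsf H(|v|/\rho))+\iota\bigr)^2,\\
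 \varphi_1=\mathsf H\bigl((u-\Theta(v))/g\bigr),\qquad
 \varphi_2=\Theta'(v)^{p-1}\varphi_1 .
\end{gather*}
On the lateral boundary $u-\Theta(v)\le\eps-\kappa|v|\le g$ when
$|t-s|<\lambda$. So Lemma~\ref{lem:double} applies with $G=\Theta+g$ for small
$\lambda$. Since $A(\nabla\Theta(v))=\Theta'^{\,p-1}A(\nabla v)$,
\[
 I=\langle A(\nabla u)-A(\nabla\Theta(v)),\nabla\varphi_1\rangle
 -\varphi_1(\Theta'^{\,p-1})'|\nabla v|^p .
\]
By \eqref{eq:young} we may take
\[
 e_1=\frac{C\kappa}\rho(1+|\nabla v|)^p\one_{\{d<\rho,\,|v|<2\rho\}}
 +\frac{C\kappa}\lambda|\nabla v|^p\one_{\{|v|<\lambda\}},
\]
and Lemma~\ref{lem:flux} gives $\iint e_1\le C\kappa\log^2(1/\lambda)\to0$.

For $|z|\ge\lambda$, homogeneity gives
$\Theta'(z)^{p-1}b'(z)=(b\circ\Theta)'(z)$. Moreover $g(x,z)=\eps\iota^2$
unless $d<\rho$ and $|z|<2\rho$. Hence both $q_1$ and $q_2$ differ from
$(b(u)-b(\Theta(v)))^+$ by at most
\[
 C\bigl(\eps\rho^{p-2}\one_{\{d<\rho\}}+\lambda^{p-1}+\iota^2\bigr).
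\]
With $\iota=\lambda$ this gives
$\lambda^{-1}\int e_2\le C(\kappa+\lambda^{p-2}+\lambda)\to0$. Replacing
$u(t)$ by $u(s)$ and $\Theta(v)$ by $v$ costs $o(1)$, and so
\[
 \liminf_{\lambda\to0}\iint(b(u)-b(v_\lambda))^+\gamma'\,dx\,dt\ge0 .
\]
The $v_\lambda$ attain their initial values uniformly in $\lambda$. Indeed,
testing with $\zeta^p(v_\lambda-\psi_\lambda(\cdot,0))$, where
$\zeta\in C_0^\infty(\Omega)$ is a cut-off function, gives
$\int\zeta^p|v_\lambda(t)-\psi_\lambda(\cdot,0)|^p\le C_\zeta t$. Choosing
$\gamma$ increasing on a short initial interval and decreasing afterwards, we
conclude that $(b(u)-b(v_\lambda))^+\to0$ in $L^1(\Omega_T)$. The negative
part is handled by changing signs.
\end{proof}

\section{A pair of barriers}

From now on $p\ne2$, $m=n-1>p$ and $1/p'<\beta<1$. We write $x=(x',x_n)$,
$\R^n_+=\{x_n>0\}$ and
\[
 \cT u=\partial_tb(u)-\Delta_pu,\qquad\cL u=\cT u+\mu b(u).
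\]
This section provides a subsolution and a supersolution that share a source
term but are in the wrong order.

\begin{proposition}\label{prop:pair}
There are a compact set $\cC\subset\R^m$, a bounded open set
$\cA\subset\R^n_+$, constants $\mu,c,C>0$, and locally Lipschitz functions
$u_1,u_2,g_1,g_2$ on $\R^n_+\times\R$ with the following properties.
\begin{enumerate}[(a)]
\item In $\cA$, $x_n$ is comparable to $\dist(x',\cC)$. Outside $\cA$,
$u_1=-x_n^\beta$, $u_2=2x_n^\beta$ and $g_1=g_2=0$.
\item Each of the functions $f=u_i$ and $f=x_n^{p'}g_i$ satisfies
$|f|+x_n|\nabla f|+x_n^p|\partial_tf|\le Cx_n^\beta$. Moreover
$\partial_tu_i=0$ where $|u_i|<cx_n^\beta$.
\item In the sense of distributions,
\[
 \cL u_1\le b(g_1)-cx_n^{\beta(p-1)-p},\qquad
 \cL u_2\ge b(g_2)+cx_n^{\beta(p-1)-p}.
\]
\item $g_1\le g_2$ and $u_1-u_2\le Cx_n^{p'}(g_2-g_1)$.
\item In some ball $B_0\subset\cA$, $u_1\ge c$ and $u_2\le-c$ for all $t$.
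\end{enumerate}
\end{proposition}

We first build a tree. Let $\kappa=m-(1-\beta)(p-1)<m$ and $K=[0,1]^m$. For
large $L$ there are $M>L^\kappa$ maps $S_i(x)=(a_i,0)+x/L$ such that the cubes
$S_i(K)$ are disjoint and lie in the interior of $K$. For a word $\mathbf i$
let $S_{\mathbf i}$ be the corresponding composition, and put
$\cC=\bigcap_k\bigcup_{|\mathbf i|=k}S_{\mathbf i}(K)$. Since $m\ge2$, the set
$O=\operatorname{int}K\setminus\bigcup_{i,j}S_iS_j(K)$ is connected. Fix a
closed disc $\{|x'-a|\le r\}$ in
$\operatorname{int}K\setminus\bigcup_iS_i(K)$, and let
\[
 h_*(x)=(r^2+1-x_n-|x'-a|^2)^+ .
\]
Join this disc, at height $1$, to its $M$ images at height $1/L$ by smooth
tubes. This gives a function $h$ on $\R^m\times[1/L,1]$ such that
\begin{itemize}
\item $h$ is the positive part of a smooth function with regular value $0$;
\item $\{h>0\}$ is connected, with compact closure in $O\times[1/L,1]$;
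\item $h=h_*$ near $x_n=1$, and $h=\sum_ih_*\circ S_i^{-1}$ near $x_n=1/L$.
\end{itemize}
Extend $h$ to $\R^n_+$ by $h=h_*$ for $x_n\ge1$, by
$h\circ S_{\mathbf i}=h$ on $K\times[1/L,1]$, and by zero elsewhere. Put
$\cA=\{h>0\}$. By self-similarity, $x_n$ is comparable to $\dist(x',\cC)$ in
$\cA$. For large $\Lambda$ define
\[
 U=x_n^\beta(e^{\Lambda h}-2),\qquad D=\{1/L<x_n<1,\ e^{\Lambda h}>3\}.
\]
The set $D$ is connected. Outside the sets $S_{\mathbf i}(D)$, the empty word
included, and also near their boundaries, we claim that
\begin{equation}\label{eq:sub}
 \Delta_pU\ge cx_n^{\beta(p-1)-p}.
\end{equation}
Off $\cA$ this is a direct computation using $\beta<1$. In the part of $\cA$
concerned we have $|\nabla h|\ge c/x_n$, and
\begin{align*}
 \nabla U&=\Lambda x_n^\beta e^{\Lambda h}
 \bigl(\nabla h+O(\Lambda^{-1}x_n^{-1})\bigr),\\
 D^2U&=\Lambda^2x_n^\beta e^{\Lambda h}
 \bigl(\nabla h\otimes\nabla h+O(\Lambda^{-1}x_n^{-2})\bigr),
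\end{align*}
which gives \eqref{eq:sub} and $\nabla U\neq0$. Along $\partial\cA$ the
function $U$ has a convex corner, which contributes a non-negative measure.

Next we compute the outward flux of $A(\nabla U)$ through $\partial D$. The
top disc contributes $-\mathcal F$, where $\mathcal F\ge ce^{c\Lambda}$,
because $\partial_nh=-1$ there. By scaling, each bottom disc contributes
$L^{-\kappa}\mathcal F$. The rest of $\partial D$ contributes
$O(\Lambda^{p-1})$. As $M>L^\kappa$, we can fix $\Lambda$ so large that
\begin{equation}\label{eq:influx}
 \int_{\partial D}\langle A(\nabla U),\mathbf n\rangle>0 .
\end{equation}

\begin{lemma}\label{lem:stat}
There are $u_0,v_0\in C^\infty(\overline D)$, equal to $U$ and $-2U$ near
$\partial D$, such that $0<u_0<-v_0$ and
$A(\nabla u_0),A(\nabla v_0)\in C^1(\overline D)$. They have finitely many
critical points. If $D'$ is $D$ with these points removed, there is a field
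$X\in C_0^\infty(D';\R^n)$ such that
\[
 \cM+\div X>0\ \text{ in }\overline D,\qquad\text{where }\
 \cM=\Delta_pu_0-\Delta_pv_0 .
\]
\end{lemma}

\begin{proof}
Perturb $U$ and $-2U$ slightly inside $D$ to Morse functions without common
critical points. Near a critical point $x_0$ of $u_0$, compose $u_0$ with the
map $x_0+y\mapsto x_0+\vartheta(|y|)y$. Here $\vartheta$ is smooth and
non-decreasing, equals $s^N$ near $s=0$ with $N$ large and even, and equals
$1$ outside a short interval. No new critical points arise. Near $x_0$ now
$|\nabla u_0|$ is comparable to $|y|^{2N+1}$ and $|D^2u_0|\le C|y|^{2N}$. So
$A(\nabla u_0)$ is $C^1$ and $\Delta_pu_0(x_0)=0$. Do the same for $v_0$.

Then subtract from $v_0$ the function $C\delta^2\chi((x-x_0)/\delta)$, where
$\chi\in C_0^\infty$ equals $|y|^2$ near $0$. For large $C$ we get
$\Delta_pv_0(x_0)<0$, and for small $\delta$ the critical points are
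unchanged. Add such functions to $u_0$ at the critical points of $v_0$.

Now $\cM$ is continuous, and it is positive at all critical points and on
$\partial D$. By \eqref{eq:influx}, $\int_D\cM>0$. Choose
$\chi\in C_0^\infty(D')$ with $0\le\chi\le1$, $\chi=1$ on $\{\cM\le0\}$ and
$c=\int\chi\cM/\int\chi>0$. The smooth function $(c-\cM)\chi$ has integral
zero and $D'$ is connected. Hence it equals $\div X$ for some
$X\in C_0^\infty(D';\R^n)$, and $\cM+\div X=(1-\chi)\cM+c\chi>0$.
\end{proof}

Let $y_1=b(u_0)$ and $y_2=b(v_0)$. Call $\Pi\in C_0^\infty(D')$
\emph{admissible} if neither $y_i+s\Pi$ nor its gradient vanishes in $D'$, for
$i=1,2$ and $0\le s\le1$. For such $\Pi$ put
\[
 J[\Pi]=A\bigl(\nabla b^{-1}(y_1+\Pi)\bigr)-A\bigl(\nabla b^{-1}(y_2+\Pi)\bigr).
\]
The next lemma is where $p\ne2$ is needed.

\begin{lemma}[\textsf{Pumping}]\label{lem:pump}
There is a smooth $1$-periodic family $\Pi(\cdot,\vartheta)$ of admissible
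functions, supported in a fixed compact subset of $D'$, such that
\[
 \overline{\cM}=\int_0^1\div J[\Pi(\cdot,\vartheta)]\,d\vartheta>0
 \quad\text{in }\overline D .
\]
\end{lemma}

\begin{proof}
Since $b$ is not linear, there is a smooth $1$-periodic function $P$ with
$\int_0^1b(P')=1$. Take a closed ball in $D'$ and a unit vector $e$ that is
nowhere in the ball parallel to $\nabla y_1$ or $\nabla y_2$. Let $\chi\ge0$
be a smooth cut-off function supported in the ball, and let $a=a_0\chi^N$,
where $a_0>0$ is smooth and $N$ is an integer with $N(p-1)>1$. For small
$\tau>0$ put
\[
 \Pi_\tau(x,\vartheta)=\tau a(x)P\bigl(\vartheta+\tau^{-2}\langle e,x\rangle\bigr).
\]
In the ball,
\begin{equation}\label{eq:transv}
 |saP'e+\tau\nabla y_i+s\tau^2P\nabla a|\ge c(sa|P'|+\tau),\qquad0\le s\le1 .
\end{equation}
The vector on the left is $\tau\nabla(y_i+s\Pi_\tau)$, so $\Pi_\tau$ is
admissible. We have $A(\nabla b^{-1}(y))=c_p|y|^{2-p}A(\nabla y)$ with
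$c_p=(p-1)^{1-p}$. After a shift of $\vartheta$, the field
$\tau^{p-1}\int_0^1J[\Pi_\tau]\,d\vartheta$ is therefore the difference of the
two integrals
\[
 c_p\int_0^1|y_i+\tau aP(\vartheta)|^{2-p}
 A\bigl(aP'(\vartheta)e+\tau\nabla y_i+\tau^2P(\vartheta)\nabla a\bigr)\,
 d\vartheta .
\]
As $\tau\to0$ it converges in $C^1(\overline D)$ to
\begin{equation}\label{eq:limit}
 c_p\bigl(|y_1|^{2-p}-|y_2|^{2-p}\bigr)a^{p-1}e .
\end{equation}
For $p>2$ this is clear, because $A\in C^1$. For $p<2$, \eqref{eq:transv}
gives $|DA|\le C(a|P'|+\tau)^{p-2}$ at the argument in question. The terms of
order $\tau$ in the derivative of the argument thus contribute
$O(\tau^{p-1})$. The term $P'e\otimes\nabla a$ gives a contribution that
converges uniformly where $a|P'|\ge\delta$. Elsewhere that contribution is
uniformly small with $\delta$, being bounded by $C\chi^{N(p-1)-1}|P'|^{p-1}$.

The coefficient in \eqref{eq:limit} never vanishes, since $|y_1|<|y_2|$ and
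$p\ne2$. Varying $a_0$ and the sign of $e$, we obtain every field
$\pm f\chi^{N(p-1)}e$ with smooth $f>0$. Sums of two such fields give an
arbitrary smooth $f$. Near each point of $D'$ there is a basis of permitted
vectors $e$. By a partition of unity, $X$ is thus a finite sum of fields
\eqref{eq:limit}.

Let the loop $\Pi$ run once through each of the corresponding families
$\Pi_\tau$, at constant speed and in time $\tau^{p-1}$. For the remaining time
let it rest at $0$. Connect these pieces along the segments
$s\Pi_\tau(\cdot,0)$ in a negligibly short time, and make the parametrization
smooth. Since $\div J[0]=\cM$, the function $\overline{\cM}$ is then as close
as we wish to $\cM+\div X$, uniformly in $\overline D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pair}]
The function
\[
 Z(x,\vartheta)=\int_0^\vartheta
 \bigl(\div J[\Pi(\cdot,\vartheta')]-\overline{\cM}\,\bigr)\,d\vartheta'
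\]
is smooth, periodic in $\vartheta$, and supported in a compact subset of $D'$.
Define $u_1,u_2$ in $D\times\R$ by
\[
 b(u_1)=y_1+\Pi(x,\omega t)+\omega^{-1}Z(x,\omega t),\qquad
 b(u_2)=y_2+\Pi(x,\omega t).
\]
The terms $\partial_t\Pi$ cancel in $\cT u_2-\cT u_1$, which equals
$\overline{\cM}+O(1/\omega)$. Fix $\omega$ so large that this is positive and
$u_1>0>u_2$. The functions $\cT u_i$ are continuous and periodic, and
$\cT u_1<0<\cT u_2$ near $\partial D$ by \eqref{eq:sub}. So there is a smooth
periodic $g$, vanishing near $\partial D$, with $\cT u_1<b(g)<\cT u_2$ in
$\overline D\times\R$. For $x\in D$ and $|\mathbf i|=k$ put
\[
 u_i(S_{\mathbf i}x,L^{-kp}t)=L^{-k\beta}u_i(x,t),\qquad
 g(S_{\mathbf i}x,L^{-kp}t)=L^{k(p'-\beta)}g(x,t).
\]
Elsewhere put $u_1=U$, $u_2=-2U$ and $g=0$. By scaling and \eqref{eq:sub},
(c) holds with $\mu=0$ and with $g$ in place of $g_1,g_2$. It persists, with a
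smaller $c$, for
\[
 g_1=g-\delta x_n^{\beta-p'}h,\qquad g_2=g+\delta x_n^{\beta-p'}h
\]
if $\delta$ and $\mu$ are small. Here we use that $\cA$ is bounded and that
the term $\mu b(u_i)$ has the favourable sign outside $\cA$. Property (d)
holds because $h\ge(\log2)/\Lambda$ wherever $u_1>u_2$. Properties (a), (b)
and (e) are immediate from the construction.
\end{proof}

\section{Proof of the non-uniqueness}

\begin{theorem}[\textsf{Non-uniqueness}]\label{thm:non}
Let $1<p<\infty$, $p\ne2$, $n>p+1$ and $0<\beta<1$. There are a bounded
Lipschitz domain $\Omega\subset\R^n$, a time $T>0$, and a function
$\psi\in L^p(0,T;W^{1,p}(\Omega))$ satisfying \eqref{eq:holder} in
$\overline{\Omega_T}$, such that \eqref{eq:T} has two different weak solutions
with boundary values $\psi$.
\end{theorem}

We may assume that $\beta>1/p'$. A function $u$ solves $\cL u=0$ if and only
if $e^{\mu t/(p-1)}u$ solves \eqref{eq:T}. It therefore suffices to prove the
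theorem for $\cL$. For this operator (F1) and (F2) remain valid, and (F3)
holds with the integral multiplied by $e^{\mu t}$.

We begin with the domain. Take a Whitney decomposition of $\R^m\setminus\cC$
into closed cubes, and keep those that meet the projection of $\cA$. By (a)
there is a constant $H$ such that $\ell/H\le x_n\le H\ell$ whenever $x\in\cA$
lies above a cube of side $\ell$. Let $1/\eps$ be a large integer, and divide
each retained cube into \emph{cells} of side $\eps\ell$. In a cell, let $y$ be
$x'$ minus the centre of the cell. Put
\[
 \nu=\frac{m-p}{p-1},\qquad\rho=\rho_0\eps^{m/(m-p)},\qquad
 (c_0\nu)^{p-1}=\frac1{|S^{m-1}|},
\]
and define
\begin{align*}
 F(x')&=2H(\ell-|y|/\rho)^+,\\
 \Gamma(x')&=c_0(\eps\ell)^{m/(p-1)}
 \bigl(\max\{|y|,\rho\ell/2\}^{-\nu}-(\eps\ell/2)^{-\nu}\bigr)^+ .
\end{align*}
Outside the cells $F=\Gamma=0$. The function $F$ has Lipschitz constant
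$2H/\rho$. Thus, for a large $R$ independent of $\eps$,
\[
 \Omega=\{x:\ x'\in(-R,R)^m,\ F(x')<x_n<R\}
\]
is a Lipschitz domain, and we may assume $\cA\subset(-R,R)^n$. In
$\cA\cap\overline\Omega$ we have $|y|\ge\rho\ell/2$. On
$\cA\cap\partial\Omega$ we have $|y|<\rho\ell$, and hence
$\Gamma\ge c_0\ell^{p'}(\rho_0^{-\nu}-C\eps^{p'})$. Fix $\rho_0$ so that, for
all small $\eps$, this is at least $Cx_n^{p'}$ with the constant $C$ from (d).
Define
\[
 V_i=u_i+g_i\Gamma,\qquad\psi=\tfrac13(2V_1+V_2).
\]
By (a) and (d),
\begin{equation}\label{eq:order}
 V_1\le\psi\le V_2\quad\text{on }\partial\Omega\times\R .
\end{equation}
Since $\Gamma\le C\ell^{p'}$, property (b) gives
\begin{equation}\label{eq:size}
 |V_i|+x_n^p|\partial_tV_i|\le C_0x_n^\beta,\qquad
 |\nabla V_i|\le C_\eps x_n^{\beta-1},
\end{equation}
with $C_0\geq1$ independent of $\eps$. It follows that $\psi$ satisfies
\eqref{eq:holder}. Also $\nabla\psi\in L^p(\Omega_T)$, as $(1-\beta)p<1$.

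The functions $V_i$ are only approximate barriers. The next lemma shows that
the errors do not accumulate over the infinitely many scales. For
$z=(x_0,t_0)$ with $a=(x_0)_n>0$ write
$Q_z(r)=B(x_0,ra)\times(t_0-(ra)^p,t_0)$.

\begin{lemma}[\textsf{Key lemma}]\label{lem:key}
For every sufficiently small $\eta>0$ the following holds for all sufficiently
small $\eps$ and all $T$. Let $u$ be a weak solution of $\cL u=0$ whose
boundary values are at least $V_1$ in $\Omega_T$. Suppose that
$u\ge\sigma-C_0x_n^\beta$ for some $\sigma>0$. Then $w=(V_1-u)^+$, extended by
zero outside $\Omega_T$, satisfies
\[
 Y(z):=\frac{a^{-\beta}}{|Q_z(1/8)|}\iint_{Q_z(1/8)}w\le\eta
 \qquad\text{whenever }t_0\le T .
\]
The symmetric statement holds for $(u-V_2)^+$.
\end{lemma}

\begin{proof}
Write $V=V_1$ and $g=g_1$. We have $w\le2C_0x_n^\beta$, and $w=0$ when $x_n$
is small. Hence $\mathcal Y(t)=\sup_{t_0\le t}Y(z)$ is continuous, and
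$\mathcal Y(0)=0$. It suffices to show that $\mathcal Y(t_0)\le\eta$ implies
$Y(z)\le\eta/2$.

Divide $x$, $t$, $u$, $g$, $\Gamma$ by $a$, $a^p$, $a^\beta$, $a^{\beta-p'}$,
$a^{p'}$, respectively, and scale $u_1$, $V$, $w$ like $u$. Then $a=1$, and
$\mu$ is replaced by a bounded constant. We work in $Q_z(1/2)\cap\Omega_T$.
The constants below do not depend on $z,T,\sigma,\eps$, and $o(1)$ tends to
zero with $\eps$ uniformly in $z,T,\sigma$. The function $\Gamma$ matters only
in $\cA$, where now $\ell$ is comparable to $1$; integrals involving $\Gamma$
are taken over $\cA$ only.

\emph{Step 1: the corrector.} For $\rho\ell/2<|y|<\eps\ell/2$,
\[
 A(\nabla\Gamma)=-\frac{(\eps\ell)^m}{|S^{m-1}|}\frac y{|y|^m}.
\]
Direct integration shows that $\Gamma$ is bounded, that
$\iint|\nabla\Gamma|^p\le C$, and that $\Gamma$ and $\nabla\Gamma$ tend to
zero in measure. Therefore $\nabla\Gamma\to0$ in $L^r$ for every $r<p$.

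In each cell let $E(x')$ be the gradient of a solution of
$\Delta N=1-(\eps\ell)^m\delta_{y=0}$ with zero Neumann data. The normal
components of $E$ vanish on the faces, so $\div E=1$ in $\cA\cap\Omega$. By
scaling, $|E-A(\nabla\Gamma)|\le C\eps$ there, and $\iint_\cA|E|\le C\eps$.

Let $f=\tilde b(g)$, where $\tilde b$ is linear on $[-\sqrt\eps,\sqrt\eps]$,
continuous, and equal to $b$ elsewhere. Then $f=0$ off $\cA$,
$|f-b(g)|=o(1)$ and $|\nabla f|\le C\eps^{-1/2}$. The field
$A(\nabla V)-A(\nabla u_1)-b(g)A(\nabla\Gamma)$ tends to zero in measure. It
is bounded by $C(1+|\nabla\Gamma|^{(p-2)^+})$, which is bounded in a Lebesgue
space with exponent above $p'$. Consequently
\[
 A(\nabla V)=A(\nabla u_1)+fE+\mathcal R,\qquad\|\mathcal R\|_{L^{p'}}=o(1).
\]
Let $0\le\varphi\le C$ have zero trace on $\partial\Omega$ and on
$\partial B(x_0,1/2)$. Integration by parts gives
$\iint\langle fE,\nabla\varphi\rangle=-\iint b(g)\varphi+o(1)$. With (c) we
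obtain
\begin{equation}\label{eq:approx}
\begin{split}
 \iint\bigl((\partial_tb(u_1)+\mu b(u_1)+c)\varphi
 &+\langle A(\nabla V),\nabla\varphi\rangle\bigr)\\
 &\le\iint|\mathcal R||\nabla\varphi|+o(1).
\end{split}
\end{equation}

\emph{Step 2: an energy estimate.} Put $q=\max\{p,2\}$, $s=\min\{p,2\}$,
$\DD=\DD(\nabla V,\nabla u)\one_{\{w>0\}}$ and
\[
 \mathcal B=\int_{V-w}^V(V-z')\,db(z'),\qquad\text{so that}\quad
 cw^q\le\mathcal B\le Cw^s .
\]
Let $\zeta$ be a cut-off function for $Q_z(r_1)\subset Q_z(r_2)$, where
$r_1<r_2\le1/2$ are fixed. Testing with $\varphi=w\zeta^q$ gives
\begin{align*}
 \frac d{dt}\int\mathcal B\zeta^q=\int\Bigl(\mathcal B\,\partial_t\zeta^q
 &+\zeta^q\,\partial_tV\,\bigl(b(V)-b(V-w)\bigr)\\
 &+\mu b(u)\varphi+\langle A(\nabla u),\nabla\varphi\rangle\Bigr),
\end{align*}
and $\mathcal B=0$ at $t=0$. In the second term $V$ may be replaced by $u_1$,
with an error that is $o(1)$ in $L^1$. By (b), $u_1$ stays away from zero
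where $\partial_tu_1\ne0$, and so
\[
 \partial_tu_1\bigl(b(u_1)-b(u_1-w)\bigr)\le w\,\partial_tb(u_1)+Cw^2 .
\]
Similarly $b(u)\varphi\le b(V)\varphi$, where again $V$ may be replaced by
$u_1$. By \eqref{eq:young},
\begin{align*}
 \langle A(\nabla u)-A(\nabla V),\nabla\varphi\rangle
 \le-\tfrac12\DD\zeta^q+Cw^s+C\one_{\{p>2\}}|\nabla\Gamma|^{p-2}.
\end{align*}
By \eqref{eq:coerc},
$\iint|\mathcal R||\nabla\varphi|\le o(1)(1+\iint\DD\zeta^q)$. Integrating up
to an arbitrary time and inserting \eqref{eq:approx}, we arrive at
\begin{equation}\label{eq:energy}
 \sup_t\int_{B(x_0,r_1)}w^q+\iint_{Q_z(r_1)}(\DD+w)
 \le C\iint_{Q_z(r_2)}w^s+o(1),
\end{equation}
the supremum being taken over the time interval of $Q_z(r_1)$.

\emph{Step 3: improvement.} If $\mathcal Y(t_0)\le\eta$, a covering gives
$\iint_{Q_z(1/2)}w\le C\eta$. For $\eps$ small depending on $\eta$, the left
side of \eqref{eq:energy} with $r_1=3/8$ is then at most $C\eta$. Let
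$0<\delta<1$ and $k=(w-\delta/2)^+$. The set $\{k>0\}$ has measure at most
$C\eta/\delta$, and $|\nabla w|\le C(\DD+1+|\nabla\Gamma|)$ by
\eqref{eq:coerc}. Thus, on $Q_z(3/8)$,
\[
 \sup_t\int k+\iint(k+|\nabla k|)\le C_\delta\eta .
\]
The inequalities of H\"older and Sobolev give
\[
 \iint k^{1+1/n}\le C\Bigl(\sup_t\int k\Bigr)^{1/n}\iint(k+|\nabla k|).
\]
Hence $|\{w>\delta\}\cap Q_z(3/8)|\le C_\delta\eta^{1+1/n}$. A second use of
\eqref{eq:energy}, with $r_1=1/8$ and $r_2=3/8$, yields
\[
 Y(z)\le C\delta^{s-1}\eta+C_\delta\eta^{1+1/n}+o(1).
\]
This is at most $\eta/2$ if first $\delta$, then $\eta$, and finally $\eps$
are chosen small. For the symmetric statement, replace $u,u_1,g_1$ by
$-u,-u_2,-g_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
For small $\delta>0$ put
\[
 \psi_\delta=\mathsf H(x_n/\delta)\,\psi,\qquad\sigma=C_0(2\delta)^\beta .
\]
Then $\psi_\delta$ is Lipschitz and $|\psi_\delta-\psi|\le\sigma$. By
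\eqref{eq:order} and \eqref{eq:size}, the function
$\max\{\psi_\delta+2\sigma,V_1\}$ equals $\psi_\delta+2\sigma$ on the lateral
boundary and for $x_n\le2\delta$. In particular it is Lipschitz. By (F1),
choose solutions of $\cL u=0$ as follows:
\[
 \begin{cases}
 u_\delta&\text{with boundary values }\max\{\psi_\delta+2\sigma,V_1\},\\
 u_\delta^{\pm}&\text{with boundary values }\psi_\delta\pm3\sigma .
 \end{cases}
\]
For small $\sigma$, the functions $\sigma-C_0x_n^\beta$ and
$-3\sigma-C_0x_n^\beta$ are stationary subsolutions in $W^{1,p}(\Omega)$, and
their negatives are supersolutions. Testing with the positive parts of the
relevant differences gives
\begin{equation}\label{eq:apriori}
 u_\delta\ge\sigma-C_0x_n^\beta,\qquad|u^\pm_\delta|\le3\sigma+C_0x_n^\beta .
\end{equation}
So Lemma~\ref{lem:key} applies to $u_\delta$. The lateral values of $u_\delta$
and $u_\delta^+$ differ by $\sigma$, and (F3) gives
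\begin{equation}\label{eq:forget}
 \int_\Omega\bigl(b(u_\delta)-b(u_\delta^+)\bigr)^+dx\le Ce^{-\mu t},
\end{equation}
with $C$ independent of $\delta$ and $T$.

We may assume that the ball $B_0$ in (e) lies in $B(x_0,a/8)$ for some $x_0$
with $a=(x_0)_n$. Put $Q^*=(B_0\cap\Omega)\times(T-(a/8)^p,T)$. As $\eps\to0$,
$|B_0\setminus\Omega|\to0$ and $V_i-u_i\to0$ in $L^1(Q^*)$, uniformly in $T$.
Fix $\eta$ small, then $\eps$ small, and then $T$ large. By (e),
Lemma~\ref{lem:key} and \eqref{eq:forget}, we have $u_\delta^+\ge c/2$ on at
least two thirds of $Q^*$. Symmetrically, $u_\delta^-\le-c/2$ on at least two
thirds of $Q^*$. Therefore, for all small $\delta$,
\begin{equation}\label{eq:apart}
 \iint_{Q^*}|u_\delta^+-u_\delta^-|\ge c|Q^*|/3 .
\end{equation}

It remains to let $\delta\to0$. Test the equation for $u=u_\delta^\pm$ with
$u-\Psi$, where $\Psi=\psi_\delta\pm3\sigma$. We have
$|\nabla\Psi|\le Cx_n^{\beta-1}$, and $\partial_t\Psi=0$ for $x_n<\delta$. By
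\eqref{eq:size} and \eqref{eq:apriori},
\[
 |\nabla\Psi|^p+|\partial_t\Psi|\,|b(u)-b(\Psi)|\le Cx_n^{(\beta-1)p},
\]
which is integrable over $\Omega$. Hence, uniformly in $\delta$,
\begin{equation}\label{eq:final}
 \int_\Omega|u-\Psi|^{\max\{p,2\}}(x,t)\,dx
 +\int_0^t\!\!\int_\Omega|\nabla u|^p\le Ct .
\end{equation}
By (F2), along a subsequence $u_\delta^\pm\to u^\pm$ locally uniformly and
weakly in $L^p(0,T;W^{1,p}(\Omega))$. Also
$A(\nabla u_\delta^\pm)\rightharpoonup\mathbf a^\pm$ in $L^{p'}$. The limits
lie in $\psi+L^p(0,T;W_0^{1,p}(\Omega))$, and by \eqref{eq:final} they attain
the initial values of $\psi$.

Let $0\le\zeta\in C_0^\infty(\Omega_T)$. Apply Lemma~\ref{lem:chain} with
$\Phi=\zeta z$ to $u_\delta^\pm$, and also to the limit equation, whose flux
is $\mathbf a^\pm$. This shows that
\[
 \iint\zeta\langle A(\nabla u_\delta^\pm),\nabla u_\delta^\pm\rangle\to
 \iint\zeta\langle\mathbf a^\pm,\nabla u^\pm\rangle ,
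\]
that is, $\iint\zeta\DD(\nabla u_\delta^\pm,\nabla u^\pm)\to0$. The gradients
thus converge in measure, and $\mathbf a^\pm=A(\nabla u^\pm)$. Both $u^+$ and
$u^-$ are weak solutions of $\cL u=0$ with boundary values $\psi$, and they
differ by \eqref{eq:apart}. Multiplying $u^\pm$ and $\psi$ by
$e^{\mu t/(p-1)}$ completes the proof.
\end{proof}

\end{document}
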